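\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\RP}{{\mathbb {RP}}}
\newcommand{\CP}{{\mathbb {CP}}}
\newcommand{\HP}{{\mathbb {HP}}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\slit}{{TM \! \setminus \! \mathbf{0}}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem{innertheorem}{Theorem}
\newenvironment{maintheorem}[1]
    {\renewcommand\theinnertheorem{#1}\innertheorem}
    {\endinnertheorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Continuous metrics with prescribed geodesics]{Rigidity results for continuous metrics with prescribed geodesics}
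\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study continuous, possibly asymmetric metrics whose geodesics are those of a smooth, geodesically reversible Finsler metric. On a closed manifold, the asymmetry $d(x,y)-d(y,x)$ of such a metric has the form $f(y)-f(x)$ if and only if the forward and backward lengths of every geodesic differ sublinearly. This always happens when all geodesics are closed. On a hyperbolic space form of finite volume and dimension at least three, every continuous projective metric is, up to a closed $1$-form, a multiple of the hyperbolic metric. We also show that, in any dimension, a $C^2$ Finsler metric without non-trivial integrals of motion is determined by its geodesics up to a constant factor and a closed $1$-form. These results extend rigidity theorems of \'Alvarez Paiva.
\end{abstract}

\maketitle

\begin{flushright}
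\begin{small}
{\it The way up and the way down are one and the same.}\\
--- Heraclitus (fragment B60)
\end{small}
\end{flushright}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

This paper has two aims. One is to decide when the asymmetry of a metric with reversible geodesics is trivial. The other is to solve Hilbert's fourth problem, with no differentiability assumption, on hyperbolic space forms of finite volume and dimension at least three.

Hilbert's problem concerns {\it projective metrics}: continuous, possibly asymmetric distance functions that have straight lines as geodesics. The symmetric ones are understood through the work of Busemann, Pogorelov~\cite{Pogorelov} and Szab\'o~\cite{Szabo}. In~\cite{AP}, \'Alvarez Paiva proved that every projective metric on $\RP^n$ satisfies $d(x,y)-d(y,x)=f(y)-f(x)$ for some function $f$. He deduced this from a theorem on {\it geodesically reversible} Finsler metrics, which in the terminology of Bryant~\cite{Bryant} are those whose family of unparametrized geodesics is stable under change of orientation. The theorem says that a smooth Zoll metric with this property is reversible up to an exact $1$-form.

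The passage from smooth to continuous metrics in~\cite{AP} uses Pogorelov's smoothing, which depends on the group of projective transformations. Other systems of geodesics have no comparable group, and we shall work with continuous metrics directly.

All manifolds are connected, without boundary, and of dimension $n\ge2$. A {\it continuous metric} on $M$ is a continuous function $d:M\times M\to[0,\infty)$ that vanishes exactly on the diagonal and satisfies the triangle inequality. It need not be symmetric.

\begin{definition}
Let $F$ be a smooth Finsler metric on $M$. A continuous metric $d$ is {\it $F$-projective} if $d(x,y)$ is the infimum of the $d$-lengths of curves from $x$ to $y$, and every point has a neighborhood $U$ such that
$$
d(x,z)=d(x,y)+d(y,z)
$$
whenever $x,y,z$ lie, in this order, on a geodesic segment of $F$ contained in $U$.
\end{definition}

\begin{maintheorem}{I}\label{periodic}
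Let $F$ be a smooth, geodesically reversible Finsler metric on a closed manifold $M$, and suppose that all its geodesics are closed. For every $F$-projective metric $d$ there is a continuous function $f$ on $M$ such that $d(x,y)-d(y,x)=f(y)-f(x)$ for all $x,y\in M$.
\end{maintheorem}

Theorem~I of~\cite{AP} is the case of the standard metric on $\RP^n$. Theorem~II of~\cite{AP} is the case where $F$ is Zoll and $d$ is its own distance function, for then $\dd f(v)=F(v)-F(-v)$. The present statement also covers continuous metrics with the geodesics of $\CP^n$, $\HP^n$, the Cayley plane, or any Riemannian Zoll sphere, and it allows prime geodesics of different lengths.

Periodicity is used only to verify the following criterion, which holds whatever the dynamics of the geodesic flow. Given a unit-speed geodesic $\gamma$ of $F$, let $o_t(\gamma)$ be the $d$-length of $\gamma|_{[0,t]}$ minus the $d$-length of the same arc traversed backwards.

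\begin{maintheorem}{II}\label{criterion}
Let $F$ be a smooth, geodesically reversible Finsler metric on a closed manifold $M$ and let $d$ be an $F$-projective metric. There is a continuous function $f$ on $M$ with $d(x,y)-d(y,x)=f(y)-f(x)$ if and only if $o_t(\gamma)/t\to0$ as $t\to\infty$ for every geodesic $\gamma$.
\end{maintheorem}

Asymmetric norms on tori show that this condition can fail.

We turn to hyperbolic space forms of finite volume. Theorems~III and~IV of~\cite{AP} state that a $C^2$ projective Finsler metric on such a manifold is a multiple of the hyperbolic metric plus a closed $1$-form, provided that it is reversible or that $n\le3$. On surfaces there is no such rigidity for continuous metrics, as shown by Busemann and Salzmann~\cite{BS} and by Bonahon~\cite{Bonahon}. The flat case is similar: $C^2$ projective metrics on tori are rigid by a theorem of \'Alvarez Paiva and Barbosa Gomes, while continuous ones are not (see~\cite{AB}). In contrast, hyperbolic space forms of higher dimension are rigid among all continuous metrics. We write $\rho$ for the distance of $\Hy^n$.

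\begin{maintheorem}{III}\label{hyperbolic}
Let $M=\Gamma\backslash\Hy^n$ be a hyperbolic space form of finite volume with $n\ge3$. The lift to $\Hy^n$ of any continuous projective metric on $M$ has the form
$$
\tilde d(x,y)=c\,\rho(x,y)+f(y)-f(x),
$$
where $c>0$ and $f$ is a continuous function such that $f\circ g-f$ is constant for each $g\in\Gamma$. In particular, the only symmetric continuous projective metrics on $M$ are the multiples of the hyperbolic metric.
\end{maintheorem}

Continuity cannot be dropped. If $M$ contains a closed totally geodesic hypersurface, add to $\rho(x,y)$ the number of its lifts that separate $x$ from $y$, counting with weight $1/2$ those that contain exactly one of the two points. The result is a $\Gamma$-invariant metric that is additive along lines.

For $C^2$ Finsler metrics, hyperbolic rigidity is an instance of a general fact. By a {\it non-trivial integral of motion} we mean a non-constant continuous function on the bundle of tangent directions that is constant along geodesics.

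\begin{maintheorem}{IV}\label{no-integrals}
Let $F_1$ and $F_2$ be $C^2$ Finsler metrics on $M$ with the same oriented, unparametrized geodesics. If there is no non-trivial integral of motion, then $F_2=cF_1+\beta$ for a constant $c>0$ and a closed $1$-form $\beta$. In particular, a geodesically reversible $C^2$ Finsler metric without non-trivial integrals of motion is reversible up to a closed $1$-form.
\end{maintheorem}

The first assertion was known for Riemannian metrics (Topalov and Matveev~\cite{TM}), and for reversible metrics and surfaces (\cite[Theorem~VI and Section~5]{AP}; see also Lang~\cite{Lang}). The second is Theorem~V of~\cite{AP} when $n\le3$. Its extension to higher dimensions was there made conditional on an open problem about bodies of constant width and constant brightness. The short proof given below avoids that problem.

As in~\cite{AP}, the proofs combine the invariance of the Hilbert $2$-form under the geodesic flow with convex geometry in each tangent space. Theorem~\ref{no-integrals} comes from Minkowski's uniqueness theorem, and Theorems~\ref{periodic} and~\ref{criterion} from Hilbert's spectral form of the Brunn-Minkowski inequality. For Theorem~\ref{hyperbolic} we use the closedness of the Hilbert $2$-form to produce measures invariant under unipotent flows, and then apply Ratner's theorem. Section~\ref{convex} collects the convex geometry, and Section~\ref{Hilbert-form} constructs the Hilbert form of a continuous metric. Theorems~\ref{periodic} and~\ref{criterion} are proved in Section~\ref{closed}, Theorem~\ref{no-integrals} in Section~\ref{integrals}, and Theorem~\ref{hyperbolic} in Section~\ref{space-forms}.

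%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convex geometry in Finsler spaces}\label{convex}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $SM$ be the bundle of tangent directions of $M$. The letter $\pi$ denotes the projection onto $M$ of any of the bundles we use. A {\sl $1$-density} is a function $K$ on $\slit$ that is positively homogeneous of degree one in the velocities. Its {\sl Hilbert form} and its {\sl vertical Hessian} are
$$
\alpha_K=\sum_i\frac{\partial K}{\partial v_i}\,\dd x_i
\qquad\text{and}\qquad
h_K=\Big(\frac{\partial^2K}{\partial v_i\partial v_j}\Big).
$$
The form $\alpha_K$ descends to $SM$. At $v\in T_xM$, the Hessian $h_K$ is a quadratic form on $T_xM/\R v$. A Finsler metric is a positive $1$-density $F$ for which $h_F$ is positive definite. In that case $\alpha_F$ is a contact form, whose Reeb vector field $X$ generates the geodesic flow and preserves the Liouville measure $\mu=|\alpha_F\wedge \dd\alpha_F^{n-1}|$.

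\begin{lemma}\label{determinant}
Let $F$ be a Finsler metric and $K$ a $1$-density, both of class $C^2$, and set $\D K:=\tr(h_F^{-1}h_K)$. On $SM$ we have
\begin{align}
\alpha_F\wedge \dd\alpha_K^{n-1}&=\det(h_F^{-1}h_K)\;\alpha_F\wedge \dd\alpha_F^{n-1},\label{det}\\
(n-1)\,\alpha_F\wedge \dd\alpha_K\wedge \dd\alpha_F^{n-2}&=(\D K)\;\alpha_F\wedge \dd\alpha_F^{n-1}.\label{trace}
\end{align}
\end{lemma}

\begin{proof}
Fix $v\in T_xM$ and a basis $e_1,\dots,e_{n-1}$ of the kernel of $\partial F/\partial v$. Let $\xi_i$ be the vertical vector defined by $e_i$ and let $\eta_i$ be any vector projecting to $e_i$. The form $\alpha_F$ vanishes on all these vectors, while $\dd\alpha_K(\xi_i,\xi_j)=0$ and $\dd\alpha_K(\xi_i,\eta_j)=h_K(e_i,e_j)$. Hence the value of $\alpha_F\wedge \dd\alpha_K^{n-1}$ on the basis $(X,\xi_i,\eta_i)$ is a universal constant times $\det h_K(e_i,e_j)$. This gives~\eqref{det}. Replacing $K$ by $F+tK$ and differentiating at $t=0$ gives~\eqref{trace}.
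\end{proof}

Once $T_xM$ is given a Euclidean structure, the restriction of $\det h_F$ to the unit sphere is the density of the surface area measure of the co-disc at $x$, the convex body with support function $F|_{T_xM}$. A convex body with interior points is determined up to translation by this measure (\cite[Sections~2.5, 4.2 and Theorem~8.1.1]{Schneider}). In our notation:

\begin{theorem}[Minkowski]\label{Minkowski}
If two $C^2$ Finsler metrics satisfy $\det(h_{F_1}^{-1}h_{F_2})\equiv1$, then $F_2-F_1$ is linear on each tangent space.
\end{theorem}

When $F$ is smooth we identify $SM$ with the hypersurface $F=1$, and $1$-densities with their restrictions to it. Then $\D$ is a second-order operator on $SM$ that differentiates only along the fibers. Up to a factor depending on $x$, the measure that $\mu$ induces on the fiber $S_xM$ is the cone-volume measure of the co-disc, and $\D/(n-1)-1$ is the {\sl Hilbert-Brunn-Minkowski operator} of this body. A modern account of the next result is given in~\cite[Section~5]{KM}.

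\begin{theorem}[Hilbert]\label{Hilbert}
On each fiber $S_xM$, the operator $\D$ is elliptic and self-adjoint. Its largest eigenvalue is $n-1$, with the constants as eigenspace. The next one is $0$, and its eigenspace consists exactly of the linear functions.
\end{theorem}

\begin{corollary}\label{gap}
Let $F$ be a smooth reversible Finsler metric on a closed manifold. There is a constant $\kappa>0$ such that every smooth odd function $K$ on $SM$ satisfies
$$
\kappa\int_{SM}(K-\Pi K)^2\,d\mu\le-\int_{SM}K\,\D K\,d\mu,
$$
where the $1$-form $\Pi K$ is the fiberwise orthogonal projection of $K$ onto linear functions.
\end{corollary}

\begin{proof}
The fiber measures are even, so $K$ is orthogonal to the constants on each fiber. The first negative eigenvalue of $\D$ depends continuously on $x$ by the min-max principle, and is therefore bounded away from zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
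\section{The Hilbert form of a continuous metric}\label{Hilbert-form}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

If $F$ is geodesically reversible, the reversible metric $(F(v)+F(-v))/2$ has the same unparametrized geodesics (\cite[Corollary~3.4]{AP}), and hence the same projective metrics. On a closed manifold this substitution changes arc length by a bounded factor, so it does not affect the statements of Theorems~\ref{periodic} and~\ref{criterion}. {\it In this section and the next we therefore assume that $F$ is smooth, reversible, and complete.} We denote its geodesic flow by $\phi_t$ and the generator by $X$, both on $SM$ and on $\slit$.

We shall see that an $F$-projective metric $d$ is given by a Lagrangian which is a distribution. For symmetric metrics on convex subsets of $\R^n$, distributions on the space of hyperplanes were used by Szab\'o~\cite{Szabo}.

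Distributions are regarded as generalized functions, that is, as functionals on compactly supported smooth densities. We shall use two standard facts about a smooth family of open embeddings $\Psi_s$. First, $\Psi_s^*K$ depends smoothly on $s$ and obeys the chain rule. Second, if $K_\delta\to K$, then $\Psi_s^*K_\delta\to\Psi_s^*K$ locally uniformly in $s$.

\subsection{The Lagrangian}
For $t\ge0$, let $\ell_t(v)$ be the $d$-length of the geodesic $s\mapsto\pi\phi_s(v)$, $0\le s\le t$. It equals the $d$-length of any sufficiently fine inscribed polygon. Hence it is continuous in $(t,v)$, and
$$
\ell_{s+t}=\ell_s+\ell_t\circ\phi_s,\qquad \ell_t(rv)=\ell_{rt}(v)\quad(r>0).
$$

\begin{proposition}\label{Lagrangian}
There is a unique distribution $L$ on $SM$ such that
\begin{equation}\label{length}
\ell_t=\int_0^t\phi_s^*L\,ds\qquad(t\ge0).
\end{equation}
It is a non-negative measure, and for every $T>0$
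\begin{equation}\label{cohomologous}
L=\frac{\ell_T}{T}-Xu_T,\qquad\text{where}\quad u_T=\frac1T\int_0^T\ell_s\,ds .
\end{equation}
\end{proposition}

\begin{proof}
Fix $T$ and define $L$ by~\eqref{cohomologous}. Then
$$
\int_0^t\phi_s^*L\,ds=\frac1T\int_0^t(\ell_{s+T}-\ell_s)\,ds-\frac1T\int_0^T(\ell_{s+t}-\ell_t-\ell_s)\,ds=\ell_t .
$$
Equation~\eqref{length} implies $L=\lim_{t\to0}\ell_t/t$, which gives uniqueness and non-negativity.
\end{proof}

We call $L$ the {\sl Lagrangian} of $d$ and extend it to $\slit$ as a homogeneous distribution of degree one. By homogeneity, \eqref{length} holds there as well. The form $\alpha_L$ and the Hessian $h_L$ now make sense, with distributions as coefficients. Part~(b) below is a weak form of the classical equations of Hamel and Rapcs\'ak.

\begin{proposition}\label{Euler-Lagrange}
The Lagrangian of an $F$-projective metric has the following properties.
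\begin{enumerate}
\item[(a)] The Hessian $h_L$ is positive semi-definite, and all derivatives of $L$ of order at most two in the velocities are measures.
\item[(b)] $\mathcal L_X\alpha_L=\dd L$ and $\dd\alpha_L(X,\cdot)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in a chart, on a relatively compact open subset of $\slit$. For small $\delta>0$ set $L_\delta(x,v)=d(x,x+\delta v)/\delta$. The maps
$$
\Theta_\delta(x,v)=\Big(x,\ \frac{\pi\phi_\delta(x,v)-x}{\delta}\Big)
$$
extend smoothly to $\delta=0$, with $\Theta_0$ the identity, and $L_\delta\circ\Theta_\delta=\ell_\delta/\delta$. Therefore $L_\delta\to L$ as $\delta\to0$.

(a) For a small vector $a\in\R^n$, the triangle inequality gives
$$
2L_{2\delta}(x,v)\le L_\delta(x,v+a)+L_\delta\big(x+\delta(v+a),v-a\big).
$$
In the limit, $2L(x,v)\le L(x,v+a)+L(x,v-a)$. Replace $a$ by $ta$, divide by $t^2$, and let $t\to0$ to obtain $h_L(a,a)\ge0$. By polarization, the entries of $h_L$ are measures. So are the first derivatives, by Taylor's formula
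$$
\sum_i a_i\frac{\partial L}{\partial v_i}=L(x,v+a)-L(x,v)-\int_0^1(1-s)\,h_L(a,a)(x,v+sa)\,ds .
$$

(b) Let $v$ range over a small open set $W\subset\slit$. Choose $\tau>0$ so that the geodesics $\gamma_v(s)=\pi\phi_s(v)$, $0\le s\le\tau$, stay in a compact part of a chart in which $d$ is additive along geodesics. Let $y:[0,\tau]\to\R^n$ be smooth and vanish at both ends, and put $\sigma_v=\gamma_v+\varepsilon y$ with $|\varepsilon|$ small. If $\delta=\tau/N$ and $s_j=j\delta$, then
$$
\ell_\tau(v)=d(\sigma_v(0),\sigma_v(\tau))\le\sum_{j=0}^{N-1}\delta\,L_\delta\Big(\sigma_v(s_j),\frac{\sigma_v(s_j+\delta)-\sigma_v(s_j)}{\delta}\Big).
$$
As a function of $v$, the argument of $L_\delta$ is an open embedding that depends smoothly on $(s_j,\delta)$ and reduces to $\phi_{s_j}(v)+\varepsilon(y(s_j),y'(s_j))$ when $\delta=0$. Letting $N\to\infty$ we obtain the inequality of distributions on $W$
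$$
\ell_\tau\le\int_0^\tau L\big(\gamma_v(s)+\varepsilon y(s),\,\gamma_v'(s)+\varepsilon y'(s)\big)\,ds .
$$
By~\eqref{length}, equality holds for $\varepsilon=0$. Paired with a non-negative test density, the right-hand side is thus a smooth function of $\varepsilon$ with a minimum at zero. It follows that
$$
\int_0^\tau\sum_i\Big(y_i(s)\,\phi_s^*\frac{\partial L}{\partial x_i}+y_i'(s)\,\phi_s^*\frac{\partial L}{\partial v_i}\Big)ds=0 .
$$
Since $y$ is arbitrary, $X(\partial L/\partial v_i)=\partial L/\partial x_i$. As $Xx_i=v_i$, this says that $\mathcal L_X\alpha_L=\dd L$. The second identity follows from Cartan's formula, because $\alpha_L(X)=L$ by homogeneity.
\end{proof}

\begin{corollary}\label{invariance}
On $SM$ we have $\dd\ell_t=\phi_t^*\alpha_L-\alpha_L$. Moreover, $\D L$ is a measure satisfying $X\D L=0$.
\end{corollary}

\begin{proof}
For the first assertion, integrate $\mathcal L_X\alpha_L=\dd L$ along the flow. For the second, note that~\eqref{trace} is linear in $K$ and so extends to distributions, and that $\alpha_F$ and $\dd\alpha_L$ are invariant under the flow.
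\end{proof}

When $L$ is a smooth Finsler metric, $\D L$ is one of the integrals of motion found by Bucataru~\cite{Bucataru}.

\subsection{Lagrangians that are linear in the velocities}

\begin{proposition}\label{null}
Let $e=d_1-c\,d_2$, where $d_1$ and $d_2$ are $F$-projective metrics and $c\in\R$, and let $K=L_1-cL_2$ be the corresponding combination of Lagrangians. If $h_K=0$, there is a continuous function $f$ on the universal cover of $M$ such that
$$
e(x,y)=f(\tilde y)-f(\tilde x)
$$
for all lifts $(\tilde x,\tilde y)$ in a neighborhood of the diagonal. For every deck transformation $g$, the function $f\circ g-f$ is constant.
\end{proposition}

\begin{proof}
The fibers of $\slit$ are connected, so the distributions $\partial K/\partial v_i$ depend on $x$ alone. Thus $\alpha_K=\pi^*\beta$ for a distributional $1$-form $\beta$ on $M$. Proposition~\ref{Euler-Lagrange}(b) gives $\sum_iv_i(\dd\beta)_{ij}=0$, and so $\beta$ is closed. On the universal cover, $\beta=\dd f$ for a distribution $f$, and $f\circ g-f$ is constant because $\beta$ is invariant under $g$.

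Now $K=X\pi^*f$, and~\eqref{length} shows that
$$
e(\pi v,\pi\phi_1v)=\phi_1^*\pi^*f-\pi^*f
$$
on the set of sufficiently short non-zero vectors. The map $v\mapsto(\pi v,\pi\phi_1v)$ takes this set diffeomorphically onto a neighborhood of the diagonal with the diagonal removed. Hence the required identity holds there in the sense of distributions. Averaging it in $\tilde x$ against a test density supported near, but not at, a given point shows that $f$ is continuous near that point. The identity then holds pointwise.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geodesic reversibility on closed manifolds}\label{closed}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a smooth Lagrangian, Theorem~\ref{criterion} is quickly proved. Set $O(v)=L(v)-L(-v)$. Since $\D O$ is an integral of motion and the time averages of $O$ vanish, $\int O\,\D O\,d\mu=0$, and $O$ is a $1$-form by Corollary~\ref{gap}. This is an infinitesimal version of the comparison of volumes used for Zoll metrics in~\cite{AP}.

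In general $O$ and $\D O$ are only measures, and their product is undefined. We smooth them with operators that do not preserve geodesics, and use the continuity of $d$ to control the errors. The estimates are variants of the commutator lemma of Friedrichs~\cite{Friedrichs}. They are used here in the spirit of the proof of energy conservation for rough flows by Constantin, E and Titi~\cite{CET}.

\begin{lemma}\label{smoothing}
Let $M$ be closed. For small $\varepsilon>0$ there are linear operators $J_\varepsilon$ from distributions to smooth functions on $SM$ which commute with the map $v\mapsto-v$, satisfy $J_\varepsilon K\to K$ for every distribution $K$, and have the following properties as $\varepsilon\to0$.
\begin{enumerate}
\item[(i)] If $u$ is continuous, then $J_\varepsilon u-u$, $[X,J_\varepsilon]u$, and $\varepsilon XJ_\varepsilon u$ tend uniformly to zero.
\item[(ii)] If $m$ is a measure, then $J_\varepsilon m$ and $[X,J_\varepsilon]m$ are bounded in $L^1$.
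\item[(iii)] If $K$ and its vertical derivatives of order at most two are measures, then $\|[\D,J_\varepsilon]K\|_{L^1}\le C\varepsilon$ for some constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose vector fields $Y_1,\dots,Y_k$ on $M$ whose natural lifts to the bundle of directions span each of its tangent spaces. For $a\in\R^k$, let $\Phi_a$ be the diffeomorphism of $SM$ induced by the time-one map of $\sum a_iY_i$. It sends fibers to fibers and commutes with $v\mapsto-v$. On a fixed neighborhood of $a=0$, each of the maps $a\mapsto\Phi_a(v)$ is a submersion.

Let $\eta$ be a smooth probability density supported in the unit ball of $\R^k$, put $\eta_\varepsilon(a)=\varepsilon^{-k}\eta(a/\varepsilon)$, and define
$$
J_\varepsilon K=\int\Phi_a^*K\;\eta_\varepsilon(a)\,da .
$$
This operator has a smooth kernel because $(v,a)\mapsto(v,\Phi_a(v))$ is a submersion. Clearly $J_\varepsilon K\to K$, and the convergence is uniform when $K$ is continuous.

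Let $w(a,v)$ and $z(a,v)$ in $\R^k$ be obtained by applying a smooth right inverse of $\partial_a\Phi_a(v)$ to the vectors
$$
D\Phi_a(X(v))\qquad\text{and}\qquad D\Phi_a(X(v))-X(\Phi_a(v)),
$$
respectively. Note that $z(0,v)=0$. The chain rule and an integration by parts in $a$ give
$$
XJ_\varepsilon K=-\int\Phi_a^*K\,\operatorname{div}_a(\eta_\varepsilon w)\,da,\qquad
[X,J_\varepsilon]K=-\int\Phi_a^*K\,\operatorname{div}_a(\eta_\varepsilon z)\,da .
$$
Since $|z|\le C\varepsilon$ on the support of $\eta_\varepsilon$, both
$$
\varepsilon\int\sup_v|\operatorname{div}_a(\eta_\varepsilon w)|\,da\qquad\text{and}\qquad\int\sup_v|\operatorname{div}_a(\eta_\varepsilon z)|\,da
$$
are bounded. Thus $J_\varepsilon$, $\varepsilon XJ_\varepsilon$, and $[X,J_\varepsilon]$ are uniformly bounded in the supremum norm and in the total variation norm. This proves~(ii). It also reduces~(i), by density, to the case of smooth $u$, which is immediate.

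Finally, $\D\Phi_a^*-\Phi_a^*\D=\Phi_a^*\mathcal E_a$, where $\mathcal E_a$ is a second-order operator along the fibers whose coefficients depend smoothly on $a$ and vanish at $a=0$. Under the hypothesis of~(iii), the total variation of $\mathcal E_aK$ is at most $C|a|$. Integrating against $\eta_\varepsilon$ finishes the proof.
\end{proof}

\begin{maintheorem}{II}
An $F$-projective metric $d$ on a closed manifold satisfies $d(x,y)-d(y,x)=f(y)-f(x)$ for some continuous function $f$ if and only if $o_t/t\to0$ along every geodesic.
\end{maintheorem}

\begin{proof}
If $f$ exists, then $|o_t|\le2\max|f|$. Conversely, assume that $o_t/t\to0$, and regard $o_t$ as a continuous function of the initial vector $v\in SM$.

The reverse metric $d(y,x)$ is also $F$-projective. Its length function is $\ell_t(-\phi_tv)$, so its Lagrangian is $L(-v)$. Set $O(v)=L(v)-L(-v)$ and $m=\D O$. By Corollary~\ref{invariance}, $m$ is a finite signed measure with $Xm=0$. Fix $T>0$. By~\eqref{cohomologous},
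$$
O=r-Xu,\qquad\text{where $r=o_T/T$ and $u$ is continuous.}
$$
Put $O_\varepsilon=J_\varepsilon O$ and $m_\varepsilon=J_\varepsilon m$. The function $O_\varepsilon$ is smooth and odd, and
\begin{equation}\label{split}
O_\varepsilon=J_\varepsilon r+[X,J_\varepsilon]u-XJ_\varepsilon u .
\end{equation}
Part~(i) of Lemma~\ref{smoothing} shows that $\varepsilon\|O_\varepsilon\|_\infty\to0$. Part~(iii), which applies by Proposition~\ref{Euler-Lagrange}(a), gives $\|\D O_\varepsilon-m_\varepsilon\|_{L^1}\le C\varepsilon$. Hence
$$
\int O_\varepsilon\,\D O_\varepsilon\,d\mu-\int O_\varepsilon\,m_\varepsilon\,d\mu\longrightarrow0 .
$$
Since $X$ preserves $\mu$, equation~\eqref{split} yields
$$
\int O_\varepsilon\,m_\varepsilon\,d\mu=\int\big(J_\varepsilon r+[X,J_\varepsilon]u\big)\,m_\varepsilon\,d\mu+\int(J_\varepsilon u)\,Xm_\varepsilon\,d\mu .
$$
By~(ii), the functions $m_\varepsilon$ and $Xm_\varepsilon=[X,J_\varepsilon]m$ are bounded in $L^1$. They converge to $m$ and to $Xm=0$ as distributions, and therefore weakly as measures. By~(i), the functions that multiply them converge uniformly to $r$ and $u$. We conclude that
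$$
\lim_{\varepsilon\to0}\int O_\varepsilon\,\D O_\varepsilon\,d\mu=\int\frac{o_T}{T}\,dm .
$$

The left-hand side does not depend on $T$. The functions $o_T/T$, $T\ge1$, are uniformly bounded because $o_{s+t}=o_s+o_t\circ\phi_s$, and they tend pointwise to zero. By dominated convergence, both sides vanish. Corollary~\ref{gap} now shows that $O_\varepsilon-\Pi O_\varepsilon\to0$ in $L^2$. Thus $O$ is a distributional limit of $1$-forms, and $h_O=0$.

Proposition~\ref{null} provides a continuous function $f$ on the universal cover such that $o_t$ is the increment of $f$ along the lifted geodesic. Each non-trivial conjugacy class of the fundamental group is represented by a closed geodesic, and after $k$ turns around it $o_t$ equals $k$ times the corresponding constant $f\circ g-f$. By hypothesis these constants must vanish, so $f$ descends to $M$.

We now have $d(x,y)=d(y,x)+f(y)-f(x)$ near the diagonal. Consequently, the length of any curve from $x$ to $y$ is the length of its reverse plus $f(y)-f(x)$. Taking the infimum over all such curves gives the identity for all $x$ and $y$.
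\end{proof}

\begin{maintheorem}{I}
If $M$ is closed and all geodesics of $F$ are closed, then every $F$-projective metric satisfies $d(x,y)-d(y,x)=f(y)-f(x)$ for some continuous function $f$.
\end{maintheorem}

\begin{proof}
By a theorem of Wadsley~\cite{Wadsley}, if all orbits of a smooth Reeb flow on a closed connected manifold are periodic, they have a common period $T$. Corollary~\ref{invariance} gives $\dd\ell_T=\phi_T^*\alpha_L-\alpha_L=0$, so $\ell_T$ is constant on $SM$. Hence $o_T(v)=\ell_T(v)-\ell_T(-v)=0$. It follows that $o_t$ is periodic in $t$, and Theorem~\ref{criterion} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rigidity in the absence of integrals of motion}\label{integrals}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following integral of motion goes back to Darboux. The formulation is Tabachnikov's~\cite{Tabachnikov}, and the version for $C^2$ metrics is~\cite[Proposition~3.8]{AP}.

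\begin{proposition}\label{Darboux}
For two $C^2$ Finsler metrics with the same oriented, unparametrized geodesics we have $\dd\alpha_{F_2}^{n-1}=\nu\,\dd\alpha_{F_1}^{n-1}$, where $\nu$ is a continuous function on $SM$ that is constant along geodesics.
\end{proposition}

In~\cite{AP} this identity is inserted in the Crofton formula to compare areas of hypersurfaces. That step retains only the even parts of the surface area measures of the co-discs. Formula~\eqref{det} retains the measures themselves.

\begin{maintheorem}{IV}
Two $C^2$ Finsler metrics with the same oriented, unparametrized geodesics and no non-trivial integral of motion satisfy $F_2=cF_1+\beta$, with $c>0$ and $\beta$ closed. In particular, if $F_1$ is geodesically reversible, it is reversible up to a closed $1$-form.
\end{maintheorem}

\begin{proof}
The function $\nu$ of Proposition~\ref{Darboux} is constant. By~\eqref{det} it equals $\det(h_{F_1}^{-1}h_{F_2})$, so we may write $\nu=c^{n-1}$ with $c>0$. Theorem~\ref{Minkowski}, applied to $cF_1$ and $F_2$, shows that $\beta=F_2-cF_1$ is a $1$-form. The geodesic vector field lies in the kernel of $\dd\alpha_{F_2}-c\,\dd\alpha_{F_1}=\pi^*\dd\beta$. This means that $\dd\beta(v,\cdot)=0$ for every $v$, and so $\beta$ is closed.

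If $F_1$ is geodesically reversible, take $F_2(v)=F_1(-v)$. Comparing even parts gives $c=1$, and then $F_1+\beta/2=(F_1+F_2)/2$ is reversible.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Projective metrics on hyperbolic space forms}\label{space-forms}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A continuous metric produces invariant measures instead of continuous integrals of motion, and hyperbolic geodesic flows have many invariant measures. We must show that, when $n\ge3$, only the Liouville measure can occur.

In this section $M=\Gamma\backslash\Hy^n$ has finite volume, $n\ge3$, $F$ is the hyperbolic metric, and $d$ is an $F$-projective metric with Lagrangian $L$. Our goal is the identity $h_L=c\,h_F$. It can be checked on a finite cover, so in Lemmas~\ref{triangle} to~\ref{components} we assume that $\Gamma$ is contained in $G=SO_0(n,1)$.

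\subsection{The mass of the Lagrangian}
For $x,y\in\Hy^n$, let $\tilde d(x,y)$ be the $d$-length of the projection of the segment from $x$ to $y$. This function is continuous, $\Gamma$-invariant, and additive along lines, and it agrees with $d$ near the diagonal. A version of Birkhoff's curve shortening shows that it is the length metric obtained by lifting $d$.

\begin{lemma}\label{triangle}
For any points $x_0,\dots,x_N$ in $\Hy^n$, $\tilde d(x_0,x_N)\le\sum_j\tilde d(x_j,x_{j+1})$.
\end{lemma}

\begin{proof}
Let $B$ be a closed ball containing the points. Choose $\delta>0$ so that $\tilde d$ satisfies the triangle inequality on subsets of $B$ of hyperbolic diameter at most $2\delta$. After subdividing, we may assume that $\rho(x_j,x_{j+1})\le\delta$ for all $j$.

Consider the chains in $B$ with the same endpoints and number of steps, with steps of hyperbolic length at most $\delta$, and with $\tilde d$-length no greater than that of the given chain. They form a compact set, so one of them minimizes $\sum_j\rho(x_j,x_{j+1})^2$. Replacing a vertex by the midpoint of its neighbors preserves all the constraints, and decreases this sum unless the vertex was already the midpoint. The minimizing chain is therefore a subdivision of the segment from $x_0$ to $x_N$, and its $\tilde d$-length is $\tilde d(x_0,x_N)$.
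\end{proof}

\begin{lemma}\label{mass}
The measure $\lambda=L\mu$ on $SM$ is finite. If $N\subset M$ is the image of a hyperplane of $\Hy^n$, then $\lambda(\pi^{-1}N)=0$.
\end{lemma}

\begin{proof}
Let $\psi$ be a test function on $SM$. By the invariance of $\mu$,
$$
k\int\psi\,\ell_{1/k}\,d\mu=\int\sum_{j=0}^{k-1}\psi(\phi_{j/k}v)\big(\ell_{(j+1)/k}(v)-\ell_{j/k}(v)\big)\,d\mu(v).
$$
Letting $k\to\infty$ we find that
\begin{equation}\label{Stieltjes}
\int\psi\,d\lambda=\int_{SM}\Big(\int_0^1\psi(\phi_sv)\,d_s\ell_s(v)\Big)\,d\mu(v),
\end{equation}
where the inner integral is a Stieltjes integral in $s$. This is an identity of Radon measures, so it holds for all non-negative Borel functions $\psi$. The measures $d_s\ell_s(v)$ have no atoms because $d$ is continuous. Almost every geodesic lies in none of the countably many hyperplanes over $N$, and hence meets $N$ at only countably many times. This proves the second assertion.

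By~\eqref{Stieltjes}, the total mass of $\lambda$ is $\int\ell_1\,d\mu$. The manifold $M$ is the union of a compact set and finitely many cusps. It is thus enough to integrate $\ell_1$ over the vectors whose unit geodesic segment lies in a given cusp. In the upper half-space model, the cusp is the quotient of $\{x_n\ge1\}$ by a group of Euclidean isometries that acts cocompactly on the horosphere $\{x_n=1\}$.

A geodesic that enters the cusp with velocity $w$, at an angle $\theta\in(0,\pi/2)$ from the vertical, leaves it after some time $\tau$ at Euclidean distance $2\cot\theta$ from its point of entry. Join these two points by steps of Euclidean length at most one on the horosphere. Lemma~\ref{triangle} and cocompactness give $\ell_\tau(w)\le C(1+\cot\theta)$. If $\tau\ge1$, then
$$
\int_0^{\tau-1}\ell_1(\phi_sw)\,ds=\int_{\tau-1}^\tau\ell_s(w)\,ds-\int_0^1\ell_s(w)\,ds\le C(1+\cot\theta).
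$$
Vertical geodesics have measure zero. By Santal\'o's formula, the integral we are estimating is therefore at most a constant times
$$
\int_0^{\pi/2}(1+\cot\theta)\cos\theta\,\sin^{n-2}\theta\,d\theta,
$$
which is finite because $n\ge3$.
\end{proof}

\subsection{The Hilbert form on the frame bundle}
Identify $P=\Gamma\backslash G$ with the bundle of oriented orthonormal frames $(v,e_1,\dots,e_{n-1})$ of $M$, so that $SM=P/SO(n-1)$. We use the Haar measure that projects to $\mu$ to regard measures on $P$ as generalized functions.

The Lie algebra of $G$ acts on $P$ by vector fields that preserve this measure. It is spanned by $\mathfrak{so}(n-1)$, the generator $X$ of parallel transport along $v$, the generators $H_i$ of parallel transport along $e_i$, and the generators $V_i$ of the rotations taking $v$ toward $e_i$. We have
$$
[V_i,X]=H_i,\qquad[H_i,X]=V_i,\qquad[V_i,H_j]=-\delta_{ij}X,
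$$
while $[V_i,V_j]$ and $[H_i,H_j]$ belong to $\mathfrak{so}(n-1)$. The elements $U_i^\pm=H_i\mp V_i$ satisfy $[X,U_i^\pm]=\pm U_i^\pm$ and generate unipotent subgroups. We still write $\phi_t$ for the flow of $X$.

Pull back $L$ and $\omega=\dd\alpha_L$ to $P$, and define
\begin{equation}\label{matrix}
A_{ij}:=\omega(V_i,H_j)=h_L(e_i,e_j)=V_iV_jL+\delta_{ij}L .
\end{equation}
By Proposition~\ref{Euler-Lagrange}(a), $A$ is a symmetric, positive semi-definite matrix of measures.

\begin{lemma}\label{Codazzi}
We have $XA_{ij}=0$ and $U_k^\pm A_{ij}=U_i^\pm A_{kj}$ for all $i,j,k$.
\end{lemma}

\begin{proof}
The form $\omega$ is closed, its kernel contains $X$ and $\mathfrak{so}(n-1)$, and $\omega(V_i,V_j)=0$. Therefore
$$
0=(\mathcal L_X\omega)(V_i,H_j)=XA_{ij}+\omega(H_i,H_j).
$$
The first term on the right is symmetric in $i,j$ and the second is antisymmetric, so both vanish. All brackets among the $V_i$ and $H_j$ lie in the kernel of $\omega$. The equations $\dd\omega(V_k,V_i,H_j)=0$ and $\dd\omega(H_k,H_i,V_j)=0$ thus reduce to $V_kA_{ij}=V_iA_{kj}$ and $H_kA_{ij}=H_iA_{kj}$.
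\end{proof}

Let $m=\tr A$, a non-negative measure on $P$ that is invariant under $\phi_t$. Functions pulled back from $M$ are annihilated by the $V_i$, so~\eqref{matrix} implies
\begin{equation}\label{projection}
\pi_*m=(n-1)\,\pi_*\lambda .
\end{equation}
By Lemma~\ref{mass}, $m$ is finite, and so it is an integral of ergodic probability measures. We now show that the equations of Lemma~\ref{Codazzi} pass to these components. As in Hopf's proof of ergodicity~\cite{Hopf}, the reason is that forward and backward time averages have the same limit.

For a non-zero $b\in\R^{n-1}$, let $G_b\subset G$ be the subgroup generated by the exponentials of the elements $\sum_kw_kU_k^\pm$ with $w\perp b$. Since $n\ge3$, there are non-zero vectors $w\perp b$. The bracket relations then show that $G_b$ is the copy of $SO_0(n-1,1)$ that preserves the hyperplane through the base point orthogonal to $\sum b_ie_i$. In particular, its Lie algebra contains $X$.

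\begin{lemma}\label{components}
Almost every ergodic component of $m$ is invariant under one of the groups $G_b$.
\end{lemma}

\begin{proof}
Write $A=Sm$, where $S$ is a measurable field of positive semi-definite matrices of trace one. Since $A$ and $m$ are invariant under the flow, so is $S$. Let $E$ be the orthogonal projection of $L^2(m)$ onto the invariant functions.

Fix a sign, indices $i,j,k$, and a test function $\psi$ on $P$, and consider the bounded function
$$
q=S_{ij}\,U_k^\pm\psi-S_{kj}\,U_i^\pm\psi .
$$
Given another test function $\chi$, set $\chi_T=\frac1T\int_0^T\chi\circ\phi_{\pm t}\,dt$, with the same choice of sign. The relation $[X,U_l^\pm]=\pm U_l^\pm$ gives
$$
U_l^\pm(\chi\circ\phi_{\pm t})=e^{-t}\,(U_l^\pm\chi)\circ\phi_{\pm t},
$$
so that $|U_l^\pm\chi_T|\le C/T$ for all $l$. Testing the second equation of Lemma~\ref{Codazzi} on $\psi\chi_T$ we obtain
$$
\int q\,\chi_T\,dm=-\int\psi\,\big(S_{ij}\,U_k^\pm\chi_T-S_{kj}\,U_i^\pm\chi_T\big)\,dm\longrightarrow0
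$$
as $T\to\infty$. By the mean ergodic theorem, $\chi_T\to E\chi$ in $L^2(m)$ for either sign. Hence $\int(Eq)\chi\,dm=\int q\,E\chi\,dm=0$. Since $\chi$ is arbitrary, $Eq=0$. In other words, the integral of $q$ vanishes on almost every ergodic component.

Apply this to both signs, all indices, and a countable family of test functions that is dense in the $C^1$ norm. On almost every component $m'$ the field $S$ is almost everywhere equal to a constant matrix of trace one. If $b$ is a non-zero column of this matrix, we have shown that
$$
\int(b_iU_k^\pm-b_kU_i^\pm)\psi\,dm'=0
$$
for all $i,k$ and all test functions $\psi$. For each sign, the vector fields $b_iU_k^\pm-b_kU_i^\pm$ span the space of all $\sum_kw_kU_k^\pm$ with $w\perp b$. Therefore $m'$ is invariant under $G_b$.
\end{proof}

\subsection{The rigidity theorem}
We need the classification of measures invariant under unipotent flows.

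\begin{theorem}[Ratner~\cite{Ratner}]\label{Ratner}
Let $\Gamma$ be a lattice in a connected Lie group $G$ and let $Q\subset G$ be a closed connected subgroup generated by unipotent one-parameter subgroups. Every $Q$-invariant, $Q$-ergodic probability measure on $\Gamma\backslash G$ is the invariant probability measure on a closed orbit of a closed connected subgroup containing $Q$.
\end{theorem}

\begin{maintheorem}{III}
If $M=\Gamma\backslash\Hy^n$ has finite volume and $n\ge3$, then every continuous projective metric on $M$ lifts to $\tilde d(x,y)=c\,\rho(x,y)+f(y)-f(x)$, where $c>0$, $f$ is continuous, and $f\circ g-f$ is constant for each $g\in\Gamma$.
\end{maintheorem}

\begin{proof}
Assume first that $M$ is orientable, and let $m'$ be an ergodic component of $m$ that is invariant under $G_b$. Since $G_b$ contains the flow, $m'$ is ergodic for $G_b$. The subalgebra $\mathfrak{so}(n-1,1)$ is maximal in $\mathfrak{so}(n,1)$, because the quotient is its standard representation, which is irreducible for $n\ge3$. By Theorem~\ref{Ratner}, either $m'$ is the normalized Haar measure of $P$, or it is carried by a closed $G_b$-orbit of finite volume.

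In the second case, $\pi_*m'$ is carried by the image of a hyperplane $\Sigma\subset\Hy^n$ whose stabilizer in $\Gamma$ acts on it with finite covolume. There are only countably many such hyperplanes. Indeed, the fixed points of the loxodromic elements of the stabilizer are dense in the ideal boundary of $\Sigma$, so $\Sigma$ is spanned by $n$ of the countably many loxodromic fixed points of $\Gamma$. By Lemma~\ref{mass} and~\eqref{projection}, the union of the images of these hyperplanes is a null set for $\pi_*m$. The second case therefore occurs only for a null set of components.

By Lemma~\ref{components}, almost every ergodic component of $m$ is thus the Haar measure. It follows that $m$ is a multiple of the Haar measure and that the invariant field $S$ is constant, so $A$ is a constant matrix. Rotating the frame by an element of $SO(n-1)$ conjugates $A$ by that element. Being symmetric, $A$ must be a multiple $c$ of the identity. Since $h_F(e_i,e_j)=\delta_{ij}$, we have $h_L=c\,h_F$. If $M$ is not orientable, the same identity follows by passing to its orientable double cover.

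Proposition~\ref{null}, applied to $d$ and the hyperbolic distance of $M$, now gives a continuous function $f$ on $\Hy^n$, with $f\circ g-f$ constant for each $g\in\Gamma$, such that
$$
\tilde d(x,y)=c\,\rho(x,y)+f(y)-f(x)
$$
near the diagonal. Both sides are additive along lines, so the formula holds everywhere. Finally, $c>0$ because $2c\,\rho(x,y)=\tilde d(x,y)+\tilde d(y,x)$.
\end{proof}

\end{document}
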